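\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Stability for the biased edge isoperimetric inequality]{A Short Proof of Stability for the Biased Edge Isoperimetric Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The biased edge isoperimetric inequality states that $p\mu_p(\partial A)\geq\mu_p(A)\log_p(\mu_p(A))$ for $A\subset\{0,1\}^n$, provided that $p\leq 1/2$ or $A$ is monotone increasing. Ellis, Keller and Lifshitz proved a sharp stability version: if the two sides differ by at most $\epsilon\mu_p(A)$, then $A$ is within $O(\epsilon'/\ln(1/\epsilon'))\mu_p(A)$ of a subcube, where $\epsilon'=\epsilon\ln(1/p)$.

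We give a short, self-contained proof of this theorem, in both the general and the monotone case. Earlier proofs, even for the uniform measure, have to find a coordinate of large influence. Ours is a single induction on an arbitrary coordinate, followed by an edge count. It gives explicit constants, and its leading constant as $\epsilon\to0$ is best possible for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

An isoperimetric inequality bounds the boundary of a set from below in terms of its size. It is called `stable' if the sets which almost attain the bound resemble those which attain it. This paper concerns stability in the discrete cube $Q_n$, the graph on $\{0,1\}^n$ whose edges join vectors that differ in one coordinate. The relevant boundary of $A\subset\{0,1\}^n$ is the set $\partial A$ of edges with exactly one endpoint in $A$.

\subsection{The edge isoperimetric inequality, and its stability}

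The theorem of Harper \cite{Harper}, Lindsey \cite{Lindsey}, Bernstein \cite{Bernstein} and Hart \cite{Hart} implies that $|\partial A|\geq|A|\log_2(2^n/|A|)$, with equality for subcubes. Stability for sets of size $2^{n-1}$ is due to Friedgut, Kalai and Naor \cite{FKN}. Ellis \cite{Ellis} treated sets of every size: if $|\partial A|\leq|A|(\log_2(2^n/|A|)+\epsilon)$ and $\epsilon$ is small, then $A$ differs from a subcube in at most $(1+o(1))\epsilon|A|/\log_2(1/\epsilon)$ points. His proof uses an inequality of Talagrand on influences. Later, Keevash and Long \cite{KL} allowed $\epsilon$ to be large, approximating $A$ by a union of subcubes, and Ellis, Keller and Lifshitz \cite{EKL-structure} proved stability for the exact form of the inequality.

\subsection{The biased measure}

Let $0<p<1$, and put $q=1-p$. Under the \emph{$p$-biased measure} $\mu_p$ on $\{0,1\}^n$, the coordinates are independent, and each equals $1$ with probability $p$. An edge $xy$ is given the measure $\mu_p(xy)=\mu_p(x)+\mu_p(y)$. We identify a Boolean function $f$ with the set $A=f^{-1}(1)$; its \emph{total influence} is then $I^p[A]=\mu_p(\partial A)$. The set $A$ is \emph{(monotone) increasing} if it is closed under changing $0$'s to $1$'s.

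If $p\leq1/2$ or $A$ is increasing, then a folklore inequality (see \cite{KK}) states that $pI^p[A]\geq\mu_p(A)\log_p(\mu_p(A))$. We are interested in the sets satisfying
\begin{equation}\label{eq:hyp}
pI^p[A]\leq\mu_p(A)\left(\log_p(\mu_p(A))+\epsilon\right).
\end{equation}
Throughout, we write $\epsilon':=\epsilon\ln(1/p)$. Ellis, Keller and Lifshitz proved the following.

\begin{thm}[{\cite[Theorems 1.7 and 1.8]{EKL}}]\label{thm:EKL}
There are absolute constants $c_0,C_1>0$ with the following property. If $0<p\leq1/2$ and $A\subset\{0,1\}^n$ satisfies \eqref{eq:hyp} with $0<\epsilon'\leq c_0$, then some subcube $S$ satisfies
\begin{equation}\label{eq:conc}
\mu_p(A\Delta S)\leq C_1\frac{\epsilon'}{\ln(1/\epsilon')}\,\mu_p(A).
\end{equation}
For increasing $A$ and any $\eta>0$, the same holds for $0<p\leq1-\eta$, with $S$ increasing and with $c_0,C_1$ depending only on $\eta$.
\end{thm}

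\noindent (To include the case $A=\emptyset$, we count the empty set as an increasing subcube.) Theorem \ref{thm:EKL} underlies the stability versions of Erd\H{o}s--Ko--Rado type theorems in \cite{EKL-EKR}; see \cite{WF} for a recent application.

\subsection{A short proof, with explicit constants}

We prove Theorem \ref{thm:EKL} in the following form. Define
\[
K=K(p):=\max\left\{1,\frac{q\ln(1/q)}{p\ln(1/p)}\right\}.
\]
As we check in Section \ref{sec:notation}, $K=1$ for $p\leq1/2$, and $\ln(1/q)\leq K\leq2\ln(1/q)$ for $p\geq1/2$.

\begin{thm}\label{thm:main}
Let $0<p<1$, let $A\subset\{0,1\}^n$ satisfy \eqref{eq:hyp}, and suppose that $p\leq1/2$ or that $A$ is increasing. Then there is a subcube $S$, which is increasing if $A$ is, such that
\begin{equation}\label{eq:linear}
\mu_p(A\Delta S)\leq4\epsilon'\mu_p(A),
\end{equation}
and such that, if $0<\epsilon'<e^{-5K}$,
\begin{equation}\label{eq:sharp}
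\mu_p(A\Delta S)\leq\frac{K\epsilon'}{\ln(1/\epsilon')-5K}\,\mu_p(A).
\end{equation}
\end{thm}

This gives \eqref{eq:conc} with $C_1=21K$ whenever $0<\epsilon'<1$: use \eqref{eq:linear} if $\ln(1/\epsilon')\leq21K/4$, and \eqref{eq:sharp} otherwise. Hence both parts of Theorem \ref{thm:EKL} hold with $c_0=1/5$, say, and with $C_1=21$ and $C_1=21\max\{1,2\ln(1/\eta)\}$ respectively. For this $c_0$, the bound \eqref{eq:linear} ensures that $S$ is nonempty if $A$ is.

The proofs in \cite{Ellis} and \cite{EKL} construct $S$ by finding its fixed coordinates one at a time. They must therefore show that a near-extremal set has a coordinate of large influence, unless it is almost the whole cube. In \cite{Ellis}, this is where Talagrand's inequality enters. In \cite{EKL}, it takes a dichotomy for the influences, a gap in the possible values of $\mu_p(A)$, and an auxiliary induction, each in two or three versions according to the hypotheses on $p$ and $A$.

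Our observation is that this search is unnecessary if one first aims only for a \emph{linear} bound. Such a bound needs no smallness hypothesis, so it applies by induction to both sections of $A$ in any coordinate. If the coordinate has small influence, we leave it free and use the subcube of one section for both. The resulting induction is the same for all $p$ and all $A$.

We then gain the logarithmic factor by applying the isoperimetric inequality to $A\setminus S$ and to $S\setminus A$. This second step is due to Ellis \cite{Ellis} for $p=1/2$; our contribution to it is a weighting of the edges under which it works for every $p$. No result from the literature is assumed. (The biased version of the exact isoperimetric inequality, also proved in \cite{EKL}, is a separate result which we do not consider here.)

\subsection{Organization of the paper}

Section \ref{sec:linear} contains our notation and the linear bound. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:examples} shows that the factor $K$ cannot be improved, and Section \ref{sec:open} poses two questions.

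\section{An inductive proof of a linear bound}\label{sec:linear}

\subsection{Notation and terminology}\label{sec:notation}

We write $\mu=\mu_p$ in every dimension, and $\pi(1)=p$, $\pi(0)=q$. A nonempty \emph{subcube} is a set $\{x:\ x_i=a_i\ \forall i\in F\}$, where $F\subset\{1,\dots,n\}$; it is increasing if all the $a_i$ equal $1$.

Let $\phi(t)=t\ln(1/t)$. Expressions of the form $t\ln(c/t)$ are read as $0$ when $t=0$. We use repeatedly the inequalities
\begin{equation}\label{eq:log}
1-1/z\leq\ln z\leq z-1\qquad(z>0).
\end{equation}
For example, they give $\phi(t)\leq1-t$, and so $K\geq\phi(q)/\phi(p)\geq\ln(1/q)$.

To compare $\phi(p)$ with $\phi(q)$, write them as $pq\,g(p)$ and $pq\,g(q)$, where
\[
g(t)=\frac{\ln(1/t)}{1-t}=\sum_{k\geq0}\frac{(1-t)^k}{k+1}.
\]
On $(0,1)$, the function $g$ is decreasing and at least $1$, and $g(1/4)-g(3/4)=0.69\ldots$. Hence
\begin{equation}\label{eq:compare}
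\phi(p)\geq\phi(q)\ \text{ if }p\leq\tfrac12,\qquad
\phi(p)\geq\phi(q)+\tfrac12pq\ \text{ if }p\leq\tfrac14.
\end{equation}
In particular $K=1$ for $p\leq1/2$, while $K\leq g(q)\leq2\ln(1/q)$ for $p\geq1/2$.

If $x$ and $y$ differ only in coordinate $i$, we give the directed edge from $x$ to $y$ the \emph{weight}
\[
\phi(\pi(x_i))\,\mu(xy)=\mu(x)\ln(1/\pi(x_i)).
\]
Let $W(X,Y)$ be the total weight of the directed edges from $X$ to $Y$. The \emph{deficit} of $A$ is
\[
D(A):=W(A,A^c)-\phi(\mu(A)).
\]
Finally, let $N(A)$ be the total measure of those edges of $\partial A$ whose lower endpoint (the one with $x_i=0$) lies in $A$. Thus $N(A)=0$ if $A$ is increasing.

\subsection{The linear bound}

\begin{prop}\label{prop:linear}
For every $0<p<1$ and every $A\subset\{0,1\}^n$, there exist
\begin{enumerate}
\item a subcube $S$ with $\mu(A\Delta S)\leq4D(A)$;
\item an increasing subcube $S'$ with $\mu(A\Delta S')\leq4D(A)+2pqN(A)$.
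\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. If $n=0$, then $A$ is an increasing subcube and $D(A)=N(A)=0$. Let $n\geq1$, and let $A_j=\{x\in\{0,1\}^{n-1}:\ (x,j)\in A\}$ for $j=0,1$. Put $m=\mu(A)$, $m_j=\mu(A_j)$, and
\[
u=\mu(A_1\setminus A_0),\qquad v=\mu(A_0\setminus A_1),\qquad w=\mu(A_0\cap A_1),
\]
so that $m_1=u+w$, $m_0=v+w$ and $m=pm_1+qm_0$. Separating the edges in direction $n$ from the others, we obtain
\begin{equation}\label{eq:rec}
D(A)=pD(A_1)+qD(A_0)+R,\qquad N(A)=pN(A_1)+qN(A_0)+v,
\end{equation}
where $R=\phi(p)u+\phi(q)v+p\phi(m_1)+q\phi(m_0)-\phi(m)$. We claim that
\begin{equation}\label{eq:R}
2R\geq\min\{pqu,\,qm_0\}+\min\{pqv,\,pm_1\}.
\end{equation}
If $m_0m_1=0$, then both sides vanish. Otherwise, collect the coefficients of $u,v,w$ in $R$, and apply $\ln z\geq1-1/z$ to each logarithm:
\begin{align}
R&=pu\ln\frac{m}{pm_1}+qv\ln\frac{m}{qm_0}+w\left(p\ln\frac{m}{m_1}+q\ln\frac{m}{m_0}\right)\nonumber\\
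&\geq pu\cdot\frac{qm_0}{m}+qv\cdot\frac{pm_1}{m}+w\cdot0.\label{eq:hole}
\end{align}
Since $m\leq pu+m_0\leq2\max\{pu,m_0\}$, the first term is at least $\frac q2\min\{pu,m_0\}$. Since $m\leq qv+m_1$, the second is likewise at least $\frac p2\min\{qv,m_1\}$. This proves \eqref{eq:R}.

Now let $S_0,S_1$ be subcubes of $\{0,1\}^{n-1}$, and put $d_j=\mu(A_j\Delta S_j)$. They provide four subcubes of $\{0,1\}^n$. As $\mu(A_0\Delta A_1)=u+v$, these satisfy
\begin{align*}
\mu(A\Delta(S_1\times\{1\}))&=pd_1+qm_0,&
\mu(A\Delta(S_1\times\{0,1\}))&\leq d_1+q(u+v),\\
\mu(A\Delta(S_0\times\{0\}))&=qd_0+pm_1,&
\mu(A\Delta(S_0\times\{0,1\}))&\leq d_0+p(u+v).
\end{align*}
The average of the two bounds on the right, with weights $p$ and $q$, is $pd_1+qd_0+2pq(u+v)$. So by \eqref{eq:R}, the distance from $A$ to the best of the four subcubes is at most
\[
pd_1+qd_0+\min\{2pq(u+v),\,qm_0,\,pm_1\}\leq pd_1+qd_0+4R.
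\]
Taking $S_0,S_1$ from part (1) of the induction hypothesis and using \eqref{eq:rec}, we obtain (1).

If $S_0,S_1$ are taken from part (2) instead, then the three subcubes other than $S_0\times\{0\}$ are increasing. By \eqref{eq:R}, the distance from $A$ to the best of these is at most
\[
pd_1+qd_0+\min\{2pq(u+v),\,qm_0\}\leq pd_1+qd_0+4R+2pqv,
\]
and \eqref{eq:rec} gives (2).
\end{proof}

In particular, the deficit is never negative. That is,
\begin{equation}\label{eq:iso}
W(X,X^c)\geq\phi(\mu(X))\qquad\text{for all }X\subset\{0,1\}^n\text{ and all }0<p<1.
\end{equation}

\begin{remark}
Inequality \eqref{eq:iso} is not new: it is the tensorization inequality for entropy (see \cite[Chapter 4]{BLM}), applied to an indicator function. A recursion like \eqref{eq:rec} is also the starting point of \cite{Ellis,EKL}, and \eqref{eq:R} takes the place of the influence dichotomies proved there. For a point drawn from $\mu$ conditioned on $A$, the quantity $R/m$ is the mutual information between the last coordinate and the others. Read in this way, \eqref{eq:hole} is a biased form of the `hole-weight' bound of Ellis, Friedgut, Kindler and Yehudayoff \cite{EFKY}.
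\end{remark}

\section{Proof of the stability theorem}\label{sec:main}

Let $A$ and $p$ be as in Theorem \ref{thm:main}, and put $m=\mu(A)$. Define
\[
\Gamma:=\phi(p)I^p[A]-\phi(m)=D(A)+(\phi(p)-\phi(q))N(A).
\]
After multiplication by $\ln(1/p)$, the hypothesis \eqref{eq:hyp} reads $\Gamma\leq\epsilon'm$.

\subsection{Choosing the subcube}

If $A$ is increasing or $p\leq1/4$, let $S$ be the increasing subcube given by Proposition \ref{prop:linear}(2). Otherwise $1/4<p\leq1/2$, and we let $S$ be the subcube given by Proposition \ref{prop:linear}(1). Put $s=\mu(S)$ and $d=\mu(A\Delta S)$. Using $N(A)=0$ if $A$ is increasing, and \eqref{eq:compare} if it is not, we have
\[
d\leq4\Gamma\leq4\epsilon'm,
\]
which is \eqref{eq:linear}.

To prove \eqref{eq:sharp}, we may assume that $d>0$ and $0<\epsilon'<e^{-5K}$. Then $s\geq m-d\geq m/2>0$, so $s/d\geq1/(8\epsilon')$. As $\ln8<3\leq3K$, it follows that
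\begin{equation}\label{eq:L}
L:=\ln(s/d)-2K\geq\ln(1/\epsilon')-5K>0.
\end{equation}
It therefore suffices to show that $\Gamma\geq dL/K$.

\subsection{Bootstrapping}

Write
\[
G=A\cap S,\qquad B=A\setminus S,\qquad H=S\setminus A,\qquad b=\mu(B),\qquad h=\mu(H),
\]
so that $d=b+h$ and $s-m=h-b$. An edge leaving $A$ goes from $G$ to $H$, from $G$ to $S^c\setminus B$, or from $B$ to $B^c\setminus G$. Since $p\leq1/2$ or $A$ is increasing, every edge leaving $A$ has weight at most $\phi(p)$ times its measure. Every directed edge whatsoever has weight at most $K\phi(p)$ times its measure. We apply the latter bound to the edges of the first kind, reversed, and the former to the rest, obtaining
\begin{equation}\label{eq:count}
\phi(p)I^p[A]\geq\tfrac1KW(H,G)+W(G,S^c)+W(B,B^c)-\big(W(G,B)+W(B,G)\big).
\end{equation}
We estimate the four terms in turn.

\begin{itemize}
\item Conditioned on $S$, the measure $\mu$ is the $p$-biased measure on the free coordinates of $S$. Applying \eqref{eq:iso} to $H$ within this cube gives $W(H,G)\geq s\phi(h/s)=h\ln(s/h)$.

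\item A point $x\in S$ has one edge leaving $S$ for each fixed coordinate $i$, and the product of $\pi(x_i)$ over these $i$ is $s$. Hence $W(G,S^c)=(m-b)\ln(1/s)$.

\item By \eqref{eq:iso}, $W(B,B^c)\geq b\ln(1/b)$.

\item A point $y\in B$ has at most one neighbour in $S$. Suppose it has one, in direction $i$, and put $r=\pi(y_i)$. If $y_i=0$, then $\ln(1/r)=\ln(1/q)\leq K$. If $y_i=1$, then $S$ is not increasing, so $r=p>1/4$ and $\ln(1/r)<2$. In either case, the two orientations of this edge have total weight
\[
(\phi(r)+\phi(1-r))\frac{\mu(y)}{r}\leq(\ln(1/r)+1)\mu(y)\leq(2K+1)\mu(y).
\]
Hence $W(G,B)+W(B,G)\leq(2K+1)b$.
\end{itemize}

On the other hand, \eqref{eq:log} gives
\[
\phi(m)=m\ln(1/s)+m\ln(s/m)\leq m\ln(1/s)+h-b.
\]
Inserting the four estimates in \eqref{eq:count} and subtracting this, we obtain
\[
\Gamma\geq\frac hK\left(\ln\frac sh-K\right)+b\left(\ln\frac sb-2K\right)\geq\frac{hL}{K}+bL\geq\frac{dL}{K},
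\]
using $b,h\leq d$, $K\geq1$ and $L>0$. Together with $\Gamma\leq\epsilon'm$ and \eqref{eq:L}, this gives \eqref{eq:sharp}. The proof of Theorem \ref{thm:main}, and so of Theorem \ref{thm:EKL}, is complete. \qed

\section{Sharpness of Theorem \ref{thm:main}}\label{sec:examples}

It was shown in \cite{EKL} that \eqref{eq:conc} is sharp up to the value of $C_1$. We check that the leading constant $K$ in \eqref{eq:sharp} is optimal for each fixed $p$, even for increasing sets. Let $k\to\infty$.

If $p\leq1/2$, we use one of the examples from \cite[Section 4]{EKL}. Take
\[
S=\{x:\ x_1=1\},\qquad A=S\cup\{x:\ x_2=\dots=x_{k+1}=1\}.
\]
Then $d=\mu(A\Delta S)=qp^k$ and $I^p[A]=1-p^k+kqp^{k-1}$. If $p>1/2$, take $S=\{0,1\}^k$ and $A=S\setminus\{(0,\dots,0)\}$. Then $d=q^k$ and $I^p[A]=kq^{k-1}$. In both cases,
\[
\phi(p)I^p[A]-\phi(\mu(A))=\frac{d\ln(1/d)}{K}+O_p(d).
\]
So if $\epsilon$ is chosen to give equality in \eqref{eq:hyp}, then $\epsilon'\to0$, $\ln(1/\epsilon')\sim\ln(1/d)$, and
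\[
d=(K+o(1))\frac{\epsilon'}{\ln(1/\epsilon')}\,\mu(A).
\]
Every subcube $T\neq S$ satisfies $\mu(S\Delta T)\geq\min\{p,q\}\mu(S)$, so $S$ is the nearest subcube to $A$ once $k$ is large. This proves the assertion.

Taking $p=1-\eta$, we see that the monotone case of Theorem \ref{thm:EKL} requires $C_1\geq\ln(1/\eta)$, however small $c_0$ is. Thus our dependence on $\eta$ is optimal up to an absolute constant factor as $\eta\to0$.

\section{Open Problems}\label{sec:open}

What is the least constant that can replace $4$ in Proposition \ref{prop:linear}(1)? It exceeds $1.9$, as is shown by a three-point subset of $\{0,1\}^2$ with $p=1/2$.

Ellis, Keller and Lifshitz \cite{EKL} ask for a sharp stability version of their exact biased inequality for increasing sets, in which lexicographic families take the place of subcubes. For the uniform measure, the corresponding theorem \cite{EKL-structure} is a linear bound with no smallness hypothesis, as Proposition \ref{prop:linear} is. It would be interesting to know whether it, too, can be proved by induction on an arbitrary coordinate.

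\begin{thebibliography}{99}

\bibitem{Bernstein} A. J. Bernstein, Maximally connected arrays on the $n$-cube, \emph{SIAM J. Appl. Math.} 15 (1967), 1485--1489.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press, 2013.

\bibitem{Ellis} D. Ellis, Almost isoperimetric subsets of the discrete cube, \emph{Combin. Probab. Comput.} 20 (2011), 363--380; arXiv:1310.8179.

\bibitem{EFKY} D. Ellis, E. Friedgut, G. Kindler and A. Yehudayoff, Geometric stability via information theory, \emph{Discrete Analysis} 2016:10.

\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, On a biased edge isoperimetric inequality for the discrete cube, \emph{J. Combin. Theory Ser. A} 163 (2019), 118--162; arXiv:1702.01675.

\bibitem{EKL-structure} D. Ellis, N. Keller and N. Lifshitz, On the structure of subsets of the discrete cube with small edge boundary, \emph{Discrete Analysis} 2018:9.

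\bibitem{EKL-EKR} D. Ellis, N. Keller and N. Lifshitz, Stability versions of Erd\H{o}s--Ko--Rado type theorems, via isoperimetry, \emph{J. Eur. Math. Soc.} 21 (2019); arXiv:1604.02160.

\bibitem{FKN} E. Friedgut, G. Kalai and A. Naor, Boolean functions whose Fourier transform is concentrated on the first two levels, \emph{Adv. Appl. Math.} 29 (2002), 427--437.

\bibitem{Harper} L. H. Harper, Optimal assignments of numbers to vertices, \emph{J. Soc. Indust. Appl. Math.} 12 (1964), 131--135.

\bibitem{Hart} S. Hart, A note on the edges of the $n$-cube, \emph{Discrete Math.} 14 (1976), 157--163.

\bibitem{KK} J. Kahn and G. Kalai, Thresholds and expectation thresholds, \emph{Combin. Probab. Comput.} 16 (2007), 495--502.

\bibitem{KL} P. Keevash and E. Long, A stability result for the cube edge isoperimetric inequality, \emph{J. Combin. Theory Ser. A} 155 (2018), 360--375.

\bibitem{Lindsey} J. H. Lindsey II, Assignment of numbers to vertices, \emph{Amer. Math. Monthly} 71 (1964), 508--516.

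\bibitem{WF} Y. Wu and L. Feng, A complete solution to the Tokushige measure conjecture and its stability, preprint (2026), arXiv:2608.29512.

\end{thebibliography}

\end{document}
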